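\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
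\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Conics and non-K\"ahler limits \\ of cominuscule spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a cominuscule space, that is, an irreducible Hermitian symmetric space of compact type. We prove that a smooth limit of $X$, not assumed to be K\"ahler, is isomorphic to $X$ if and only if its tangent bundle is semistable. For singular limits stability always suffices, and semistability suffices exactly when $X = \Gr(k,N)$ with $k$ and $N$ coprime.
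\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
All varieties are complex. Let $X$ be a cominuscule space and let $\pi : \cX \to \Delta$ be a smooth family of compact complex manifolds over a disc with $X_t \simeq X$ for $t \neq 0$. We call $X_0$ a \emph{smooth limit} of $X$. The nondeformability problem, which goes back to Kodaira and Spencer \cite{KS} for projective spaces, asks whether $X_0 \simeq X$. The known answers are the following (see the introduction of \cite{Li} for a recent account of the problem).

\begin{thm}\label{thm:known}
A smooth limit $X_0$ of $X$ is isomorphic to $X$ in each of these cases.
\begin{enumerate}
\item $X$ is a projective space (Siu \cite{Siu}).
\item $X$ is a quadric of dimension at least $3$ (Hwang \cite{Hwang}).
\item $X_0$ is K\"ahler (Hwang--Mok \cite{HM98}).
\end{enumerate}
\end{thm}

The proof of (3) rests on the space of lines through a general point of $X_0$. It needs the K\"ahler condition from the start: a non-K\"ahler limit could contain curves of degree zero or of negative degree, and lines could then break.

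In their study of the Hilbert scheme of conics, Kwon and Perrin \cite{KP} list deformation rigidity among the applications of lines, and suggest that curves of higher degree should be useful as well. In this paper we follow this suggestion. We use a conic, and a quadric swept out by its deformations, to treat non-K\"ahler limits of all cominuscule spaces under a slope condition.

\subsection{Statement of main theorem}
A smooth limit $X_0$ is a Moishezon manifold with $b_2(X_0) = 1$. Whether it is K\"ahler or not, it carries a unique notion of slope up to a positive factor (see Section \ref{section:notations}).

\begin{thm}\label{thm:main}
Let $X$ be a cominuscule space and let $X_0$ be a smooth limit of $X$. Then $X_0 \simeq X$ if and only if $T_{X_0}$ is semistable.
\end{thm}

We do not prove that $T_{X_0}$ is always semistable. Thus Theorem \ref{thm:main} does not settle the unconditional problem. It shows that the problem is equivalent to this slope inequality.

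Most of the argument also applies to singular central fibres. We allow any irreducible Moishezon fibre which is smooth in codimension one, and we call it a \emph{limit} of $X$ (Definition \ref{defn:limit}). Slopes then depend on a \emph{polarisation} (Definition \ref{defn:pol}), for instance an ample class.

\begin{thm}\label{thm:singular}
Let $X$ be a cominuscule space and let $X_0$ be a polarised limit of $X$.
\begin{enumerate}
\item If $T_{X_0}$ is semistable, then outside a subset of codimension at least two, $X_0$ is a homogeneous bundle of affine spaces over a product of cominuscule spaces.
\item If $T_{X_0}$ is stable, then $X_0 \simeq X$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:coprime}
For a cominuscule space $X$, the following are equivalent.
\begin{enumerate}
\item Every polarised limit of $X$ with semistable tangent sheaf is isomorphic to $X$.
\item $X = \Gr(k,N)$ with $\gcd(k,N) = 1$.
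\end{enumerate}
\end{thm}

The closest earlier result is due to H\"oring and Peternell \cite{HP}, who proved that a projective klt degeneration of $\bP^n$ with semistable tangent sheaf is $\bP^n$. Theorem \ref{thm:coprime} removes the projectivity and klt assumptions, and determines the cominuscule spaces to which the statement extends. It also shows that smoothness is essential in Theorem \ref{thm:main}.

\begin{example}
Theorem \ref{thm:main} fails for general homogeneous spaces of Picard rank one. Pasquier and Perrin \cite{PP} constructed a non-homogeneous smooth projective limit of $\OG(2,7)$, and its tangent bundle is stable by Kanemitsu \cite{Kanemitsu}.
\end{example}

\subsection{Some consequences}
Semistability can be checked on one rational curve.

\begin{cor}\label{cor:curve}
Let $X_0$ be a smooth limit of a cominuscule space $X$ of dimension $n$. If there is a map $f : \bP^1 \to X_0$ with $f^*T_{X_0} \simeq \cO_{\bP^1}(a)^{\oplus n}$ for some $a \geq 1$, then $X_0 \simeq X$.
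\end{cor}

In the other direction, a counterexample to nondeformability must carry a very positive foliation. Let $L$ be the positive generator of $H^2(X_0,\Z)$ and let $i_X$ be the Fano index of $X$.

\begin{cor}\label{cor:foliation}
A smooth limit $X_0 \not\simeq X$ carries a foliation $0 \neq \cF \subsetneq T_{X_0}$ with $c_1(\cF) = kL$ and $k/\rk \cF > i_X/n$.
\end{cor}

\subsection{Outline of the proof}
The vector fields of $X_t$ converge to a Lie algebra $\fh$ of vector fields on $X_0$. In Section \ref{section:orders} we show that semistability bounds by $1$ their average vanishing order at a general point. On $X$ the average is exactly $1$, and it can only go up in the limit. The resulting equality shows that $\fh$ is transitive in codimension one and contains an Euler field. In Section \ref{section:structure} we prove that this field lies in a semisimple subalgebra $\fs \subset \fh$, which then acts on the whole family.

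It remains to show that the radical of $\fh$ acts trivially. This is false for singular limits, and it is where conics come in (Section \ref{section:conics}). A highest weight vector of the radical determines a conic $C \subset X_0$ and a one-parameter subgroup fixing $C$ pointwise. The fixed component through $C$ is a smooth limit of quadrics, and Theorem \ref{thm:known}(2) gives a contradiction. Theorem \ref{thm:coprime} is proved in Section \ref{section:singular}.

Several ideas are borrowed. Limits of vector fields and of $\C^\times$-actions are used in \cite{Siu, Hwang}. Recovering an Euler field from bounds on vanishing orders is the strategy of Hwang and Mok \cite{HM98, HM05}, who obtain their bounds from lines. The quadric attached to a conic is modelled on the variety $\Gamma_2$ of \cite{CMP, KP}, although we use no result from these two papers.

\setcounter{tocdepth}{1}
\tableofcontents

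\section{Notations}
\label{section:notations}

\subsection{Vector fields}
Let $\fa$ be a finite dimensional space of vector fields on a connected manifold and let $x$ be a point. We write $\fa^j_x$ for the subspace of fields vanishing to order at least $j$ at $x$. An \emph{Euler field} at $x$ is a field equal to $-\sum z_i \partial/\partial z_i$ modulo terms of order at least $2$, in coordinates centred at $x$.

Assume that $\fa$ is a Lie algebra containing an Euler field $\eps$ at $x$. Then $\ad \eps$ acts on $\fa^j_x/\fa^{j+1}_x$ by the scalar $1-j$. Hence it is diagonalisable, and its eigenspaces $\fa_k$ form a grading with $\fa^j_x = \bigoplus_{k \leq 1-j} \fa_k$.

Throughout, $X$ is a cominuscule space in its minimal embedding, $n = \dim X$, $\fg = H^0(X,T_X)$ and $g = \dim \fg$. The simple Lie algebra $\fg$ contains Euler fields at every point, and they are all conjugate. The associated grading is $\fg = \fg_1 \oplus \fg_0 \oplus \fg_{-1}$, where $\fg_1$ and $\fg_{-1}$ are dual $\fg_0$-modules of dimension $n$. In particular
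\begin{equation}\label{eqn:orders}
\dim \fg^1_x = g-n, \qquad \dim \fg^2_x = n, \qquad \fg^3_x = 0 .
\end{equation}

\subsection{Limits and slopes}

\begin{defn}\label{defn:limit}
Let $\pi : \cX \to \Delta$ be a proper flat holomorphic map from a normal complex space, with $X_t \simeq X$ for $t \neq 0$. The fibre $X_0$ is a \emph{limit} of $X$ if it is irreducible, Moishezon and smooth in codimension one.
\end{defn}

Normal projective degenerations are limits. So are smooth limits: their anticanonical bundle is big by semicontinuity, so they are Moishezon. We shrink $\Delta$ whenever needed.

A Zariski open subset of $X_0$ is \emph{big} if its complement has codimension at least two. Let $\nu : Y \to X_0$ be a bimeromorphic morphism with $Y$ smooth and projective. It is an isomorphism over a big open subset $U$. Coherent sheaves on $X_0$ and their sections are algebraic on $U$.

\begin{defn}\label{defn:pol}
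A \emph{polarisation} of $X_0$ is a class $\alpha \in N_1(Y)_\R$, for some such $Y$, which is zero on the $\nu$-exceptional prime divisors and positive on all other prime divisors.
\end{defn}

If $A$ is ample on $X_0$, then $\nu^*A^{n-1}$ is a polarisation. If $X_0$ is smooth and $A$ is ample on $Y$, then $D \mapsto \nu^*\nu_*D \cdot A^{n-1}$ is a polarisation.

Let $\cF$ be an algebraic coherent sheaf on a big open subset $U' \subset U$. We set $\deg \cF = c_1(\cF) \cdot \alpha$, computed with any extension of $\cF$ to $Y$, and $\mu(\cF) = \deg \cF/\rk \cF$. This defines stability and semistability. We use three properties.
\begin{itemize}
\item[(S1)] A nonzero effective divisor on $U'$ has positive degree.
\item[(S2)] The degree of $\cF$ depends only on $c_1(\cF) \in H^2(U',\R)$. Indeed, the kernel of $H^2(Y,\R) \to H^2(U',\R)$ is spanned by exceptional divisors.
\item[(S3)] Maximal destabilising subsheaves exist and are unique, and tensor products of semistable bundles are semistable. This holds for all movable classes, see \cite{GKP}.
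\end{itemize}
For a smooth limit we have $H^2(U',\R) = H^2(X_0,\R) = \R$. By (S1) and (S2), the degree is then unique up to a positive factor.

\section{Vanishing orders of vector fields}
\label{section:orders}

In Sections \ref{section:orders}--\ref{section:conics}, $X_0$ is a polarised limit of $X$ and $T = T_{X_0}$ is semistable of slope $\mu$.

\subsection{The limit Lie algebra}
Let $T_\pi$ be the sheaf of $\cO_\Delta$-derivations of $\cO_\cX$ and set $\Lambda = \pi_*T_\pi$. This sheaf of Lie algebras is torsion free, hence locally free, and its fibre at $t \neq 0$ is $\fg$. Let $\fh$ be its fibre at $0$.

\begin{lemma}\label{lemma:limit}
The restriction $\fh \to H^0(U,T)$ is injective, and $\mu > 0$.
\end{lemma}

\begin{proof}
A section of $T_\pi$ vanishing on $U$ is divisible by $t$ on the smooth locus of $\pi$. Since $T_\pi$ is reflexive, it is divisible by $t$ everywhere. This proves the first claim. The same argument for the reflexive hull of $\bigwedge^n T_\pi$ gives at least two independent sections of $\det T$ on $U$. A nonzero linear combination of them vanishes at a given point, so $\mu > 0$ by (S1).
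\end{proof}

\subsection{The basic inequality}

\begin{prop}\label{prop:inequality}
For $x \in X_0$ general, we have
$$\sum_{j \geq 1} \dim \fh^j_x \leq \dim \fh .$$
If equality holds, then on a big open subset the spaces $\fh^j_x$ form vector bundles $\cA^j$, and each nonzero $\cA^j/\cA^{j+1}$ is semistable of slope $(1-j)\mu$.
\end{prop}

\begin{proof}
Set $\cA^0 = \fh \otimes \cO_U$. For $j \geq 1$, let $\cA^j$ be the kernel of the $\cO_U$-linear map $\cA^0 \to J^{j-1}T$ to the bundle of $(j-1)$-jets. Its fibre at a general point $x$ is $\fh^j_x$, and it is zero for large $j$. Taking leading terms gives injections
$$\cA^j/\cA^{j+1} \hookrightarrow \Sym^j T^* \otimes T .$$
By (S3) the target is semistable of slope $(1-j)\mu$. Writing $r_j$ for the rank of the source, we get
$$0 = \deg \cA^0 = \sum_{j \geq 0} \deg (\cA^j/\cA^{j+1}) \leq \mu \sum_{j \geq 0} (1-j) r_j = \mu \Big( \dim \fh - \sum_{j \geq 1} \rk \cA^j \Big).$$
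Since $\mu > 0$, the inequality follows.

If equality holds, each nonzero $\cA^j/\cA^{j+1}$ has the slope of $\Sym^j T^* \otimes T$. It is therefore semistable and has the same degree as its saturation. By (S1) it is a subbundle on a big open subset. By induction on $j$, the fibre of $\cA^j$ at each point $x$ of this subset is $\fh^j_x$.
\end{proof}

Let $H$ be the simply connected group with Lie algebra $\fh$. It acts on $X_0$, because $X_0$ is compact.

\begin{prop}\label{prop:graded}
The group $H$ has a big open orbit $O \subset X_0$. Moreover, for $x \in O$ the following hold.
\begin{enumerate}
\item $\fh$ contains an Euler field $\eps$ at $x$. The associated grading is $\fh = \fh_1 \oplus \fh_0 \oplus \fh_{-1}$, and $\fh_1 \simeq T_x$.
\item For $z \in \fh_0$, we have $\tr(\ad z|_{\fh_{-1}}) = -\tr(\ad z|_{\fh_1})$.
\item The bundle $\cA^2$, whose fibre at $x$ is $\fh_{-1}$, is semistable of slope $-\mu$.
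\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be a smooth point of $X_0$ and let $\sigma$ be a section of $\pi$ through $x$. Let $\Lambda^j \subset \Lambda$ consist of the fields vanishing to order at least $j$ along $\sigma$. It is a subbundle, being the kernel of a map of vector bundles on a disc, and its fibre at $0$ lies in $\fh^j_x$. By \eqref{eqn:orders},
$$\dim \fh^1_x \geq g-n \quad \text{and} \quad \dim \fh^2_x \geq n .$$
Hence equality holds in Proposition \ref{prop:inequality}. On a big open subset both bounds are then attained and $\fh^3_x = 0$. This gives (3).

The set $O$ of smooth points where $\fh$ spans the tangent space is therefore big. It is connected, so it is a single orbit, and the above dimensions hold for all $x \in O$.

For $x \in O$ it follows that $\fh^j_x$ is the fibre of $\Lambda^j$ at $0$. The map $\Lambda^1/\Lambda^2 \to \End(\sigma^*T_\pi)$ taking linear parts is thus injective on every fibre, and its image is a subbundle. This subbundle contains the scalars for $t \neq 0$, hence for all $t$. So some section of $\Lambda$ is an Euler field at $\sigma(t)$ for every $t$. This proves (1), and gives a grading $\Lambda = \Lambda_1 \oplus \Lambda_0 \oplus \Lambda_{-1}$. The identity (2) holds for $t \neq 0$, hence for $t = 0$.
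\end{proof}

\section{Structure of semistable limits}
\label{section:structure}

\subsection{The open orbit}
Fix $x \in O$ and $\eps$ as in Proposition \ref{prop:graded}. The stabiliser of $x$ has Lie algebra $\fq = \fh_0 \oplus \fh_{-1}$. Let $\fr$ be the solvable radical of $\fh$. It is graded, and by \cite{Mostow} it has a graded Levi complement. Write
$$\fh = \fs \oplus \fs' \oplus \fr,$$
where $\fs'$ is the sum of the simple ideals of the Levi complement contained in $\fh_0$, and $\fs = \bigoplus_a \fs^{(a)}$ is the sum of the others. Let $S$ be the simply connected group with Lie algebra $\fs$. The subalgebra $\fs \cap \fq = \fs_0 \oplus \fs_{-1}$ is parabolic with abelian nilradical. Thus
$$Z = S.x = \prod_a Z_a \subset O$$
is a product of cominuscule spaces, a priori possibly a point. Set $n_a = \dim Z_a$.

\begin{prop}\label{prop:fibration}
There is an $H$-equivariant fibre bundle $p : O \to Z$ with section $Z \subset O$ and with fibre the affine space $\fr_1$. If $\fr_1 = 0$, then $X_0 \simeq X$.
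\end{prop}

\begin{proof}
View $Z$ as a variety of parabolic subalgebras of $\fs$, and let $p(y)$ be the image of $\fh^1_y$ under the projection $\fh \to \fs$. This map is equivariant, restricts to the identity on $Z$, and is algebraic on $O \cap U$.

The fibre $F$ through $x$ is an orbit of the kernel of $H \to S$, which is connected, and $T_xF = \fr_1$. The ideal $\fn = [\fh,\fr]$ is nilpotent and graded, and it contains $\fr_1 = [\eps,\fr_1]$. The normal subgroup $\exp \fn$ therefore acts transitively on $F$. Since $\fn$ is the direct sum of the subalgebras $\fr_1$ and $\fn \cap \fq$, we have $\exp \fn = \exp(\fr_1)\exp(\fn \cap \fq)$. So the vector group $\fr_1$ is transitive on $F$. The stabiliser of $x$ in $\fr_1$ is discrete and stable under the homotheties induced by $\eps$. Hence it is trivial.

If $\fr_1 = 0$, then $O = Z$ is compact, so $X_0 = Z$ and $\pi$ is smooth. Since $H^1(Z,T_Z) = 0$ by \cite{Bott}, nearby fibres are isomorphic to $Z$.
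\end{proof}

\subsection{The Euler field}

\begin{prop}\label{prop:euler}
Each $p^*T_{Z_a}$ has slope $\mu$, and $\eps \in \fs$. In particular $Z$ is not a point.
\end{prop}

\begin{proof}
The bundle $p^*T_{Z_a}$ is a quotient of $T$, so its slope is at least $\mu$. The projection $\fh \to \fs^{(a)}$ maps $\fh_{-1}$ onto the nilradical of the isotropy algebra of $Z_a$. These nilradicals form the bundle $T^*_{Z_a}$, so $p^*T^*_{Z_a}$ is a quotient of $\cA^2$. By Proposition \ref{prop:graded}(3), its slope is at least $-\mu$. This proves the first claim.

Let $\eps_\fs \in \fs_0$ be the element defining the grading of $\fs$. A line bundle $M$ on $Z$ has a unique $S$-linearisation. Let $w(M)$ be the weight of $\eps_\fs$ on $M_x$, so that $w(\det T_{Z_a}) = n_a$. The bundles $\det T_{Z_a}$ form a basis of $\Pic(Z)_\Q$, so the first claim gives
$$\deg p^*M = \mu\, w(M) \quad \text{for all } M \in \Pic(Z).$$
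Take $M = \det T|_Z$. Since $p$ is a homotopy equivalence, $p^*M$ and $\det T$ have the same first Chern class on $O$. By (S2) we get $n\mu = \mu\, w(M)$, that is, $\tr(\ad \eps_\fs|_{\fh_1}) = n$.

Set $z = \eps - \eps_\fs \in \fh_0$ and let $\kappa$ be the Killing form of $\fh$. We have just shown that $\ad z$ has trace zero on $\fh_1$, so $\kappa(z,\eps) = 0$ by Proposition \ref{prop:graded}(2). As $z$ centralises $\fs = [\fs,\fs]$, we also have $\kappa(z,\eps_\fs) = 0$. Thus $\kappa(z,z) = 0$. Now $\ad \eps$ and $\ad \eps_\fs$ commute and are diagonalisable with rational eigenvalues, so $\ad z = 0$. Since $\fh_0$ acts faithfully on $\fh_1 = T_x$, we conclude that $z = 0$.
\end{proof}

\begin{remark}
The property $\eps \in \fs$ is condition $(H_2)$ in Satake's theory of embeddings of Hermitian symmetric spaces \cite{Satake}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
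Part (1) follows from Propositions \ref{prop:graded} and \ref{prop:fibration}. By Proposition \ref{prop:euler}, $p^*T_Z$ is a nonzero quotient of $T$ of slope $\mu$. If $T$ is stable, this forces $\fr_1 = 0$, hence $X_0 \simeq X$.
\end{proof}

\begin{lemma}\label{lemma:lift}
The action of $S$ on $X_0$ extends to a fibrewise action on $\cX$. For small $t \neq 0$, the induced map $\fs \to H^0(X_t,T_{X_t}) = \fg$ is injective and sends $\eps$ to an Euler field.
\end{lemma}

\begin{proof}
By Whitehead's lemma $H^2(\fs,\fh) = 0$. So the inclusion $\fs \to \fh$ lifts, order by order in $t$, to a homomorphism into the completion of $\Lambda$ at $0$. By Artin's approximation theorem \cite{Artin} there is a convergent lift. It is injective on nearby fibres, and it integrates to an action because $\pi$ is proper.

The zero $x$ of $\eps$ is nondegenerate, so it moves to a zero of the lifted field on $X_t$. A multiple of $\eps$ is a cocharacter of $S$. The linear part at this zero is therefore diagonalisable, with eigenvalues in a fixed discrete set. By continuity it is $-\mathrm{id}$.
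\end{proof}

\section{Conics and smooth limits}
\label{section:conics}

\subsection{Two lemmas}

\begin{lemma}\label{lemma:quadric}
Let $\Gamma \subset \bP^N$ be a connected projective manifold of dimension $m$. Let $C \subset \Gamma$ be a smooth rational curve of degree $d \leq 2$ with $T_\Gamma|_C \simeq \cO_{\bP^1}(2)^{\oplus m}$. If $d = 1$, then $m = 1$. If $d = 2$, then $\Gamma$ is a quadric.
\end{lemma}

\begin{proof}
If $d = 1$, then $T_\Gamma|_C$ embeds in $\cO_{\bP^1}(2) \oplus \cO_{\bP^1}(1)^{\oplus N-1}$, so $m = 1$.

Let $d = 2$ and choose distinct points $y, y' \in C$. The bundle $T_\Gamma|_C(-y-y')$ is trivial, so the smooth conics of $\Gamma$ through $y$ and $y'$ cover an open subset of $\Gamma$. Each of them lies in the plane spanned by $y'$ and its tangent line at $y$. Hence $\Gamma$ lies in the span of $y'$ and the embedded tangent space at $y$. So $\Gamma$ is a hypersurface of some degree $e \geq 1$ in $\bP^{m+1}$. Adjunction gives $2m = 2(m+2-e)$, thus $e = 2$.
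\end{proof}

\begin{lemma}\label{lemma:roots}
Let $\fs$ be a simple Lie algebra with a fixed Cartan subalgebra and positive roots. Let $\eps$ be the fundamental coweight of a simple root $\delta$ which has coefficient $1$ in the highest root. Let $V$ be a nontrivial irreducible $\fs$-module, of highest weight $\beta$, on which the eigenvalues of $\eps$ lie in $\{-1,0,1\}$.

Then $\beta(\eps) = 1$. Moreover, for some $d \in \{1,2\}$, there are $d$ strongly orthogonal long roots $\gamma_j$ with $\gamma_j(\eps) = 1$ and $\sum_j \langle \gamma_j^\vee, \beta \rangle = 2$.
\end{lemma}

\begin{proof}
The element $\eps$ acts nontrivially on $V$ with trace zero, so both $1$ and $-1$ are eigenvalues. Thus $\beta(\eps) = 1$ and $\beta(w_0\eps) = -1$, where $w_0$ is the longest element of the Weyl group.

We use Kostant's cascade \cite{Kostant}. It is a set of strongly orthogonal positive roots, each of which is the highest root of a connected subdiagram of the Dynkin diagram, and $w_0$ is the product of the corresponding reflections. Let $\Sigma$ be the set of roots $\gamma$ of the cascade with $\gamma(\eps) = 1$; the others vanish on $\eps$. The subdiagram of a root in $\Sigma$ contains $\delta$, which is long, so all roots in $\Sigma$ are long. We have $w_0\eps = \eps - \sum_{\gamma \in \Sigma} \gamma^\vee$, hence $\sum_{\gamma \in \Sigma} \langle \gamma^\vee,\beta \rangle = 2$. The terms are nonnegative integers, and we keep the roots whose term is nonzero.
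\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The bundle $T_X$ is irreducible and homogeneous, hence semistable \cite{Ramanan}. Conversely, let $X_0$ be a smooth limit with semistable tangent bundle. By Proposition \ref{prop:fibration}, it suffices to derive a contradiction from $\fr_1 \neq 0$.

\medskip
\emph{Step 1: a line or a conic.}
The orbit $O$ is big in the manifold $X_0$, and $p$ is a homotopy equivalence. Therefore
\begin{equation}\label{eqn:H2}
H_2(Z,\Z) \simeq H_2(O,\Z) \simeq H_2(X_0,\Z) \simeq H_2(X_t,\Z) \simeq \Z .
\end{equation}
In particular $\fs$ is simple. Recall that $\eps \in \fs$, and choose a Cartan subalgebra and positive roots for which $\eps$ is dominant. Since roots take the values $0, \pm 1$ on $\eps$, it is a coweight as in Lemma \ref{lemma:roots}.

Apply this lemma to an irreducible $\fs$-submodule of $\fr$ on which $\eps$ acts nontrivially. We get a highest weight vector $v \in \fr_1$ and roots $\gamma_1,\dots,\gamma_d$ with $d \leq 2$. Let $(e_j,\gamma_j^\vee,f_j)$ be the corresponding $\mathfrak{sl}_2$-triples. They commute with each other, so their sum is an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $e \in \fs_1$ and $f \in \fs_{-1}$.

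The orbit $C = \SL_2.x \subset Z$ is a smooth rational curve. Its degree in $Z$ is the coefficient of $\delta^\vee$ in $h$. This equals $d$, because $\delta$ and the $\gamma_j$ are long and $\gamma_j(\eps) = 1$.

\medskip
\emph{Step 2: a family of quadrics.}
Set $\zeta = h - 2\eps$. It commutes with $\eps$, with all $e_j$ and $f_j$, and with $v$. A nonzero multiple of $\zeta$ is a cocharacter of $S$, possibly trivial. By Lemma \ref{lemma:lift} it defines a fibrewise $\C^\times$-action on $\cX$. Let $\Gamma$ be the component through $x$ of its fixed locus. As $\C^\times$ is reductive and $\pi$ is smooth, $\Gamma \to \Delta$ is a smooth proper family with connected fibres $\Gamma_t$.

The space $T_x\Gamma_0$ is the centraliser of $\zeta$ in $\fh_1$. It contains the independent vectors $e_1,\dots,e_d,v$, so
$$m := \dim \Gamma_0 \geq d+1 .$$
The group $\SL_2$ preserves $\Gamma_0$. Hence $C \subset \Gamma_0$ and the bundle $T_{\Gamma_0}|_C$ is homogeneous. On its fibre at $x$, the element $h = 2\eps + \zeta$ acts by the scalar $2$, so $f$ acts by zero. Therefore
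$$T_{\Gamma_0}|_C \simeq T_C^{\oplus m} \simeq \cO_{\bP^1}(2)^{\oplus m}.$$

This bundle has no $H^1$ and is rigid. So $C$ deforms to smooth rational curves $C_t \subset \Gamma_t$ with the same splitting type. By \eqref{eqn:H2}, the curve $C_t$ has degree $d$ in $X_t \simeq X$ for $t \neq 0$. Since $m \geq d+1$, Lemma \ref{lemma:quadric} shows that $d = 2$ and that $\Gamma_t$ is a quadric of dimension $m \geq 3$. By Hwang's Theorem \ref{thm:known}(2), $\Gamma_0$ is a smooth quadric too.

\medskip
\emph{Step 3: conclusion.}
The Lie algebra $\fa = H^0(\Gamma_0,T_{\Gamma_0}) \simeq \mathfrak{so}_{m+2}$ is simple. It is graded in degrees $1,0,-1$ by the Euler field $\eps|_{\Gamma_0}$. The centraliser $\fh^\zeta$ is tangent to $\Gamma_0$; let $\fk \subset \fa$ be its image.

Since $\fh^\zeta_1 = T_x\Gamma_0$, we have $\fa_1 \subset \fk$. On $\Gamma_0$ we have $h = 2\eps$, so $(\ad f)^2$ maps $\fa_1$ onto $\fa_{-1}$. Hence $\fa_{-1} \subset \fk$. The subalgebra generated by $\fa_1$ and $\fa_{-1}$ is an ideal, so $\fk = \fa$.

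The image of $\fr \cap \fh^\zeta$ is then a solvable ideal of $\fa$, hence zero. But it contains $v|_{\Gamma_0}$, which does not vanish at $x$. This contradiction proves the theorem. \qed

\begin{proof}[Proof of Corollaries \ref{cor:curve} and \ref{cor:foliation}]
Let $f$ be as in Corollary \ref{cor:curve}. As $b_2(X_0) = 1$ and $a \geq 1$, degrees can be computed on $f$. A saturated subsheaf $\cF \subset T_{X_0}$ is a subbundle on a big open subset. Since $f$ is free, a general deformation of $f$ lands in this subset, and it has the same splitting type. Thus $\cF$ has degree at most $a \rk \cF$ on $f$. So $T_{X_0}$ is semistable and Theorem \ref{thm:main} applies.

If $X_0 \not\simeq X$, then $T_{X_0}$ is unstable. Let $\cF$ be its maximal destabilising subsheaf. Since $\mu(\cF) > 0$, the map $\bigwedge^2 \cF \to T_{X_0}/\cF$ induced by the bracket vanishes by (S3). So $\cF$ is a foliation with the required slope.
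\end{proof}

\section{Singular limits}
\label{section:singular}

In this section we prove Theorem \ref{thm:coprime}.

\subsection{The case of coprime Grassmannians}

\begin{prop}\label{prop:coprime}
Let $X = \Gr(k,N)$ with $\gcd(k,N) = 1$. Then every polarised limit $X_0$ with semistable tangent sheaf is isomorphic to $X$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:euler} and Lemma \ref{lemma:lift}, the algebra $\fs$ embeds in $\fg = \mathfrak{sl}_N$ and $\eps \in \fs$ becomes an Euler field. Up to a common sign, its eigenvalues on $\C^N$ are $k/N$ and $k/N-1$.

The trace of $\eps$ on an $\fs$-submodule is zero, so the dimension of the submodule is divisible by $N$. Hence $\C^N$ is irreducible, and it is a tensor product of nontrivial modules over the $\fs^{(a)}$. Each component of $\eps$ has at least two eigenvalues on its factor, while $\eps$ has only two. So $\fs$ is simple.

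The element $\exp(2\pi \sqrt{-1}\,\eps)$ is central in $S$ and acts on $\C^N$ by a scalar of order $N$. If $\fs$ is not of type $A$, the centre of $S$ has order at most $4$. Then $N \leq 4$, so $N = 4$ and $\fs = \mathfrak{sp}_4$. This is impossible, since the centre then has order $2$. So $\fs = \mathfrak{sl}_l$, where $N$ divides $l$ and $l \leq N$. Thus $\dim \fs = \dim \fh$ and $\fr = 0$. We conclude by Proposition \ref{prop:fibration}.
\end{proof}

\subsection{Remaining cases}
For every other cominuscule space we construct a semistable limit by degenerating to a normal cone, in the spirit of \cite{Popov}. Let $K$ be a simply connected semisimple group acting on $X$, with Lie algebra $\fk$. Let $Z = K.x \neq X$ be a closed orbit and let $p : E \to Z$ be its normal bundle.

\begin{lemma}\label{lemma:criterion}
Assume that $\fk$ contains an Euler field $\eps$ of $X$ at $x$. Let $X_0$ be a projective limit of $X$ containing the total space $E$ as a big open subset. Then $X_0 \not\simeq X$, and $T_{X_0}$ is semistable for some polarisation.
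\end{lemma}

\begin{proof}
We have $\Pic(E) = p^*\Pic(Z)$. Define $\deg p^*M$ to be the weight $w(M)$ of $\eps$ on $M_x$. This is the intersection number with a real $1$-cycle supported on the zero section. On a resolution of $X_0$ which is an isomorphism over $E$, this cycle misses the exceptional divisors.

If a homogeneous bundle on $Z$ has a nonzero section and $\eps$ acts on its fibre at $x$ by a scalar, this scalar is nonnegative by the Borel--Weil theorem. For a nontrivial line bundle it is positive. Now the equation of a prime divisor on $E$ has a nonzero component in some $H^0(Z, M \otimes \Sym^j E^*)$, where $j > 0$ or $M$ is nontrivial. The weight of this bundle is $w(M)-j$, so $w(M) > 0$. We have thus defined a polarisation.

The bundle $E$ is a quotient of $T_X|_Z$, so it is globally generated. The connected group $K \ltimes H^0(Z,E)$ therefore acts transitively on $E$, and it preserves degrees. So the maximal destabilising subsheaf of the tangent bundle of $E$ is an invariant subbundle. As $\eps$ acts by $1$ on $T_xZ \oplus E_x$, every nonzero invariant subbundle has slope $1$. Hence $T_{X_0}$ is semistable. It is not stable, because of the subbundle $p^*E$. Since $T_X$ is stable \cite{Ramanan}, we get $X_0 \not\simeq X$.
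\end{proof}

\begin{prop}\label{prop:grass}
If $X = \Gr(k,N)$ with $\gcd(k,N) > 1$, then there are $K$, $Z$ and $X_0$ as in Lemma \ref{lemma:criterion}.
\end{prop}

\begin{proof}
Write $\C^N = V_1 \oplus V_2$ and $k = k_1+k_2$ with $k_i > 0$ and $k_i/\dim V_i = k/N$. Take $K = \SL(V_1) \times \SL(V_2)$ and $Z = \Gr(k_1,V_1) \times \Gr(k_2,V_2)$. A diagonal Euler field at a coordinate point of $Z$ has trace zero on each $V_i$, so it lies in $\fk$.

Let $R = \bigoplus_m H^0(X,\cO(m))$, filtered by the order of vanishing along $Z$. Its associated graded ring embeds in the normal domain
$$R' = \bigoplus_m H^0(E,p^*\cO(m)) = \bigoplus_{m,j} H^0(Z,\Sym^j E^*(m)).$$
We claim that this embedding is onto.

Let $U_i$ and $Q_i$ be the tautological sub- and quotient bundles, so that $E^* = (U_1 \otimes Q_2^*) \oplus (U_2 \otimes Q_1^*)$. By Cauchy's formula, the symmetric algebra of $E^*$ is the sum of the bundles
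$$\bS_a U_1 \otimes \bS_b Q_1^* \otimes \bS_b U_2 \otimes \bS_a Q_2^*,$$
where $a$ and $b$ are partitions with at most $k_1$ and $k_2$ parts. By the Borel--Weil theorem, such a bundle twisted by $\cO(m)$ has no section unless $a_1+b_1 \leq m$. In that case its space of sections is $\bS_\lambda V_1^* \otimes \bS_{\lambda^c} V_2^*$, where
$$\lambda = (m-a_{k_1},\dots,m-a_1,b_1,\dots,b_{k_2})$$
and $\lambda^c$ is the complement of $\lambda$ in the rectangle $(m^k)$. Each $\lambda \subset (m^k)$ occurs exactly once. By the Littlewood--Richardson rule, $R'_m \simeq \bS_{(m^k)}(V_1^* \oplus V_2^*) = R_m$. This proves the claim.

Each pair $(m,\lambda)$ is a sum of $m$ pairs $(1,(1^r))$. Multiplying highest weight vectors for $\GL(V_1) \times \GL(V_2)$, we see that $R'$ is generated in degree one. The Rees algebra of the filtration therefore defines a flat projective family with general fibre $X$ and normal central fibre $X_0 = \Proj R'$.

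Since $p^*\cO(1)$ is ample on $E$, the map $E \to X_0$ is an open embedding. Suppose that its complement contains a prime divisor $D$. For large $m$, some section of $\cO(m)(D)$ has a pole along $D$. But this section is regular on $E$, so it lies in $R'_m$, a contradiction. Hence $E$ is big.
\end{proof}

\begin{prop}\label{prop:others}
If $X$ is not a Grassmannian, then there are $K$, $Z$ and $X_0$ as in Lemma \ref{lemma:criterion}.
\end{prop}

\begin{proof}
In each row of Table \ref{table}, $\fk$ is the centraliser in $\fg$ of an involution of $X \subset \bP(V)$. A linear lift of this involution has two eigenspaces, $V = W \oplus W'$, and $Z = X \cap \bP(W)$. This intersection is smooth as a scheme, being a component of a fixed locus.

\begin{table}[ht]
\begin{tabular}{c|c|c}
$X$ & $\fk$ & $Z$ \\
\hline
$Q_n$, $n \geq 3$ & $\mathfrak{so}_{n+1}$ & $Q_{n-1}$ \\
$\LG(l,2l)$, $l \geq 3$ & $\mathfrak{sp}_2 \oplus \mathfrak{sp}_{2l-2}$ & $\bP^1 \times \LG(l-1,2l-2)$ \\
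$\OG(l,2l)$, $l \geq 5$ & $\mathfrak{so}_4 \oplus \mathfrak{so}_{2l-4}$ & $\bP^1 \times \OG(l-2,2l-4)$ \\
$E_6/P_1$ & $\mathfrak{sl}_6 \oplus \mathfrak{sl}_2$ & $\Gr(2,6)$ \\
$E_7/P_7$ & $\mathfrak{so}_{12} \oplus \mathfrak{sl}_2$ & $\OG(6,12)$ \\
\hline
\end{tabular}
\medskip
\caption{\label{table} Centres of semistable degenerations.}
\end{table}

The algebra $\fk$ contains an Euler field of $X$ at a point of $Z$. For the quadric, take the generator of $\mathfrak{so}_2$ of a hyperbolic plane in $W$. In the other rows $\fk$ contains a Cartan subalgebra of $\fg$, which contains an Euler field at each of its fixed points.

We claim that the projection $X \dashrightarrow \bP(W')$ has image of dimension at most $n-2$. For $Q_n$, $E_6/P_1$ and $E_7/P_7$ this is clear, as $\dim W'$ is $1$, $12$ and $24$. In the two other rows, let $V' \subset \C^{2l}$ be the standard module of the second summand of $\fk$. A general point of $X$ meets $V'$ in a subspace $A$ of dimension $l-2$, respectively $l-4$. The points of $X$ containing $A$ form a quadric $Q_3 \subset \bP^4$, respectively $Q_6 \subset \bP^7$. This quadric meets $Z$ in $\bP^1 \times \bP^1$, which spans a $\bP^3$ inside $\bP(W)$. The general fibre of the projection thus has dimension at least $3$, and the claim follows.

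Now consider the rational map
$$X \times \Delta \dashrightarrow \bP(V) \times \Delta, \qquad ([w+w'],t) \mapsto ([tw+w'],t).$$
Its base scheme is $Z \times \{0\}$, so it is a morphism on the blow-up along $Z \times \{0\}$. Let $\cX$ be the normalisation of its image. The central fibre of the blow-up is the disjoint union of the open subset $E$ and the strict transform $X'$ of $X \times \{0\}$. The morphism is injective outside $X'$. It maps $E$ into the complement of $\bP(W')$, and $X'$ onto the image of the projection to $\bP(W')$. By Zariski's main theorem, the complement of $X'$ is an open subset of $\cX$. By the claim, $E$ is big in $X_0$. Hence $X_0$ is a limit as required.
\end{proof}

Theorem \ref{thm:coprime} follows from Proposition \ref{prop:coprime}, Lemma \ref{lemma:criterion} and Propositions \ref{prop:grass} and \ref{prop:others}.

\end{document}
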